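\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\B{{\mathcal B}}
\def\cH{{\mathcal H}}
\def\K{{\mathcal K}}
\def\N{{\mathcal N}}
\def\cS{{\mathcal S}}
\def\U{{\mathcal U}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\ii{{\rm i}}
\def\e{{\rm e}}
\def\om{\omega}
\def\one{{\bf 1}}
\def\diag{{\rm diag}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Reducibility for almost all frequencies]{Unbounded time dependent perturbations of Schr\"odinger operators: reducibility for almost all frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear Schr\"odinger equations whose unperturbed eigenvalues grow like $i^d$, $d>1$, under a smooth forcing of order $\delta\le d-1$ with $n$ frequencies. For small coupling we prove reducibility for all frequencies of a given Diophantine class outside a set of Hausdorff dimension at most $n-1$. For periodic forcing and $\delta<d-1$ the coupling is arbitrary, and the exceptional set has dimension zero. The range of $\delta$ and the dimension bound are both optimal. The method also gives pure point Floquet spectrum, at any amplitude and for almost every period, for the quantum Duffing oscillator and for smooth time periodic potentials on tori of any dimension.
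\end{abstract}

\maketitle

\section{Introduction and statement of the results}

This paper concerns the equation
\begin{equation}\label{eq}
\ii\dot\psi=(A+\epsilon P(\om t))\psi,\qquad \epsilon\in\R,\quad\om\in\R^n,
\end{equation}
in a separable Hilbert space $\cH$. We assume:
\begin{itemize}
\item[A1] $A$ is self-adjoint, with an orthonormal basis of eigenvectors $e_i$ and eigenvalues $0<\lambda_1<\lambda_2<\dots$. For some $d>1$ and $c,C>0$,
$$\lambda_i\le Ci^d,\qquad|\lambda_i-\lambda_j|\ge c|i^d-j^d|.$$
\item[A2] $P(\phi)$ is symmetric on $D(A)$ for each $\phi\in\T^n=\R^n/2\pi\Z^n$.
\item[A3] For some $0\le\delta<d$, the operator $P(\phi)A^{-\delta/d}$ is bounded and is a $C^\infty$ function of $\phi$ in the operator norm.
\end{itemize}
This is the setting of Bambusi and Graffi \cite{BG}, with smoothness in place of analyticity and with the gap inequality used in their proof made explicit. For $\delta<d-1$ and small $\epsilon$, they diagonalize (\ref{eq}) for $\om$ outside a set whose measure tends to zero with $\epsilon$. For $\gamma>0$ and $\tau>n-1$ put
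$$\Pi_\gamma:=\{\om\in[0,1]^n:\ |\om\cdot k|\ge\gamma|k|^{-\tau}\ \text{ for all }k\in\Z^n\setminus\{0\}\}.$$
Our main result is the following. The thresholds $\epsilon_*$ in it are positive.

\begin{theorem}\label{main}
Assume A1--A3, and that one of the following holds:
\begin{itemize}
\item[(a)] $n=1$, $\delta<d-1$, $\Pi=(0,\infty)$, and $\epsilon$ is any real number;
\item[(b)] $n=1$, $\delta=d-1$, $\Pi=(0,\infty)$, and $|\epsilon|<\epsilon_*(A,P)$;
\item[(c)] $n\ge2$, $\delta\le d-1$, $\Pi=\Pi_\gamma$, and $|\epsilon|<\epsilon_*(A,P,\gamma,\tau)$.
\end{itemize}
Then there is a set $\N_\epsilon$ of Hausdorff dimension at most $n-1$ such that, for each $\om\in\Pi\setminus\N_\epsilon$, there are unitary operators $U(\phi)$, $\phi\in\T^n$, with these properties:
\begin{itemize}
\item[T1] $U$ is $C^\infty$ in the operator norm, and $U(\phi)^{\pm1}$ are uniformly bounded on $D(A)$.
\item[T2] The substitution $\psi=U(\om t)y$ turns (\ref{eq}) into
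$$\ii\dot y=\diag\big(\lambda_i^\infty+\mu_i^\infty(\om t)\big)y,$$
where $\lambda_i^\infty\in\R$ and the $\mu_i^\infty$ are smooth real functions with zero average.
\item[T3] $|\lambda_i^\infty-\lambda_i|+\|\mu_i^\infty\|_{C^r}\le C_ri^\delta$ for all $r$, with $C_r$ independent of $i$.
\end{itemize}
\end{theorem}

Let $D:=-\ii\partial_\phi$, and let $K_F:=\om\cdot D+A+\epsilon P(\phi)$ be the Floquet Hamiltonian on $\K:=L^2(\T^n;\cH)$.

\begin{corollary}\label{cor}
For $\om\in\Pi\setminus\N_\epsilon$, the operator $K_F$ has pure point spectrum, with eigenvalues $\lambda_j^\infty+\om\cdot k$, $j\ge1$, $k\in\Z^n$. Every solution of (\ref{eq}) is almost periodic, and $\sup_t\|A\psi(t)\|\le C\|A\psi(0)\|$.
\end{corollary}

The range of $\delta$, the smallness assumption in (b) and the dimension bound cannot be improved.

\begin{theorem}\label{sharp}
Assume A1 and $\lambda_{i+1}-\lambda_i\le Ci^{d-1}$, and let $n\ge1$.
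\begin{enumerate}
\item If $d-1<\delta<d$, there is a $P$ satisfying A2 and A3, with $PA^{-\delta/d}$ analytic, such that the following holds for every $\epsilon\ne0$ and every $\om$ with $\om_1>0$. The absolutely continuous spectrum of $K_F$ is $\R$, and for some $j$ the solution with $\psi(0)=e_j$ satisfies $\liminf_{t\to\infty}t^{-d}\la\psi(t),A\psi(t)\ra>0$.
\item If $\delta=d-1$, there is a $P$ satisfying A2 and A3 for which the same conclusions hold for all large $|\epsilon|$ and all $\om$ with $\om_1>0$.
\item If $\lambda_i=i^2$, there is a bounded analytic $P$ such that, whenever $\epsilon\ne0$ and $\om_1=1/2$, the solution with $\psi(0)=e_1$ is unbounded in $D(A)$. For this $P$ (and small $\gamma$, if $n\ge2$) the set $\N_\epsilon$ is nonempty and has dimension exactly $n-1$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item Bounded periodic perturbations were treated by Duclos and \v S\v tov\'{\i}\v cek \cite{DS}. The theorem of \cite{BG} was extended to $\delta=d-1$ by Liu and Yuan \cite{LY}, and to finite smoothness by Yuan and Zhang \cite{YZ}. Bambusi \cite{Ba} and Bambusi and Montalto \cite{BM} reach higher orders for pseudodifferential perturbations. Theorem \ref{sharp} shows that some such structure is necessary. All these results need small $\epsilon$ and discard a set of frequencies of positive measure around the resonances $\om\cdot k+\lambda_i-\lambda_j=0$.
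\item For periodic forcing of arbitrary size, Howland \cite{Ho} proved absence of absolutely continuous spectrum, and pure point spectrum after a randomization of the operator. Nenciu \cite{Ne} proved that the energy grows more slowly than any power of $t$. A full measure picture, with the coupling as parameter, was put forward in the physics literature \cite{HKK}. For finite dimensional systems close to constants, full measure reducibility is due to Eliasson \cite{E1}, Krikorian \cite{Kr}, and He and You \cite{HY}.
\item Our proof uses Howland's repeated diagonalization \cite{Ho}, which was first combined with KAM theory in \cite{DS}, and Eliasson's removal of resonances \cite{E1,E2}. It also uses the elimination of double resonances from the theory of Anderson localization; see \cite{BoG}, and \cite{Wa} for Floquet Hamiltonians. The example in Theorem \ref{sharp}(1) is a version of the Thouless pump \cite{Th}.
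\item Since $\om$ may be very close to a resonance, $U$ need not be close to the identity. Unlike \cite{BG}, we also do not prove that $U$ is analytic when $P$ is.
\item For $n\ge2$ and $\delta<d-1$ we do not know whether smallness of $\epsilon$ is needed, or whether $\epsilon_*$ can be taken independent of $\gamma$. Removing smallness would give reducibility, for almost every $\om$, of every smooth quasi-periodic system with finitely many levels. As far as we know, that problem is open.
\end{enumerate}
\end{remark}

For periodic forcing the main step of the proof needs no gap condition. It turns slow growth of Sobolev norms into boundedness.

\begin{theorem}\label{upgrade}
Let $A>0$ be self-adjoint with compact resolvent, and with at most $C\lambda^C$ eigenvalues below $\lambda$ for $\lambda\ge1$. Put $\cH^s:=D(A^s)$. Let $V(\phi)$ be symmetric, with $V\in C^\infty(\T;\mathcal L(\cH^{s+\theta},\cH^s))$ for some $0\le\theta<1$ and all $s\ge0$. Then there is a set $\N\subset(0,\infty)$ of Hausdorff dimension zero with the following property. Suppose that $\om\in(0,\infty)\setminus\N$ and that the solutions of $\ii\dot\psi=(A+V(\om t))\psi$ satisfy
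\begin{equation}\label{growth}
\|\psi(t)\|_{\cH^s}\le C_s(1+|t-t'|)\|\psi(t')\|_{\cH^s}\qquad(s\ge0,\ t,t'\in\R).
\end{equation}
Then the Floquet spectrum is pure point, and
\begin{equation}\label{bounded}
\sup_t\|\psi(t)\|_{\cH^s}\le C_{s,s'}\|\psi(0)\|_{\cH^{s'}}\qquad(s'>s\ge0).
\end{equation}
\end{theorem}

We now apply these results to Schr\"odinger operators.

\begin{theorem}\label{schr}
\leavevmode
\begin{enumerate}
\item Let $\alpha>2$, and let $V(x,\phi)$ be real, measurable in $x$ and smooth in $\phi$, with $|\partial_\phi^aV|\le C_a(1+|x|)^\beta$ for all $a$ and some $0\le\beta\le(\alpha-2)/2$. Then Theorem \ref{main} and Corollary \ref{cor} apply to
$$-\frac{d^2}{dx^2}+|x|^\alpha+\epsilon V(x,\om t),\qquad\text{with}\quad d=\frac{2\alpha}{\alpha+2},\quad\delta=\frac{2\beta}{\alpha+2}.$$
\item Let $q\ge2$ be an integer and let $a_j\in C^\infty(\T;\R)$ be arbitrary. For all $\om>0$ outside a set of Hausdorff dimension zero, the Hamiltonian
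$$-\frac{d^2}{dx^2}+x^{2q}+\sum_{j=0}^{2q-1}a_j(\om t)x^j$$
has pure point Floquet spectrum, and (\ref{bounded}) holds.
\item The conclusion of (2) also holds for $-\Delta+V(x,\om t)$ on $M$, where $M$ is a torus $\T^m$ or a Zoll manifold and $V\in C^\infty(M\times\T;\R)$ is arbitrary.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (2) contains the Duffing oscillator $-d^2/dx^2+x^4+\epsilon x\sin\om t$ for every $\epsilon$. This example was left open in \cite{BG}, and was treated in \cite{LY,Ba} for small $\epsilon$ and most $\om$. Part (2) is a quantum counterpart of the boundedness theorem of Dieckerhoff and Zehnder \cite{DZ}. On $\T^m$, Eliasson and Kuksin \cite{EK} proved reducibility for small analytic quasi-periodic potentials and most $\om$.
\end{remark}

\section{The formal construction}\label{formal}

For a Hamiltonian $H(\phi)$, let $\U(t,\phi)$ be the propagator of $\ii\dot\psi=H(\phi+\om t)\psi$ from time $0$ to time $t$. It exists in all our cases by Kato's theorem, because $H$ is self-adjoint on the fixed domain $D(A)$ and smooth in $\phi$. The Floquet Hamiltonian $K$ is the generator of the unitary group
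\begin{equation}\label{group}
(\e^{-\ii tK}u)(\phi+\om t)=\U(t,\phi)u(\phi).
\end{equation}
It acts as $\om\cdot D+H$ on $H^1(\T^n;\cH)\cap L^2(\T^n;D(A))$, and
\begin{equation}\label{cov}
\e^{-\ii k\cdot\phi}K\e^{\ii k\cdot\phi}=K+\om\cdot k,\qquad k\in\Z^n.
\end{equation}
A unitary substitution $\psi=W(\om t)y$ replaces $H$ by $W^*HW+W^*(\om\cdot DW)$. We say that $W$ \emph{conjugates} $H$ to this operator.

By Fourier series we identify $\K$ with $\ell^2(\Z^n;\cH)$. We write $\one_S$ for the projection on the modes $l\in S$, and $\one_k$ when $S=\{k\}$. The symbol $O(L^{-\infty})$ means $O(L^{-s})$ for every $s$. Under A1 we identify operators with their matrices in the basis $e_i$. A matrix function $R(\phi)$ is called \emph{rapid} if
$$|\hat R_{ij}(k)|\le C_s(i+j+|k|)^{-s}\qquad\text{for all }s.$$
Rapid vectors of $\K$ are defined in the same way.

The proof of Theorem \ref{main} has three steps. First, the growing gaps allow us to conjugate (\ref{eq}) to a constant diagonal operator plus a rapid remainder.

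Second, we run a KAM iteration in which no frequency is discarded. Resonant terms are made constant by a rotation $\diag(\e^{\ii m_j\cdot\phi})$. The transformations need not converge. They do show that $\e^{-\ii tK}$ needs more than any power of $L$ in time to move a state by a distance $L$ in $\Z^n$. For $n=1$ this holds without any smallness.

Third, we use that $\partial K/\partial\om$ is essentially the position operator $D$. The eigenvalues of the restrictions of $K$ to two distant regions of $\Z^n$ therefore move at different speeds as $\om$ varies, and for almost every $\om$ they are polynomially separated. A state that does not pass from one region to the other in polynomial time then never does. This argument needs no information on the eigenvalues produced by the iteration.

Section \ref{order} contains the first step and the KAM lemma. Section \ref{double} contains the third step. In Section \ref{iter} we carry out the iteration and prove the theorems. Three auxiliary lemmas are postponed to Section \ref{tech}.

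\section{Lowering the order of the perturbation}\label{order}

A bound on the Hausdorff dimension is preserved by countable unions. Hence for $n=1$ we may replace $\Pi$ by an interval $[\gamma,1/\gamma]$ and put $\tau=1$. In all cases $\Pi$ is now bounded, and $|\om\cdot k|\ge\gamma|k|^{-\tau}$ for $\om\in\Pi$, $k\ne0$.

Put $g:=d-1$ and $J:=\diag(1,2,3,\dots)$. For $m\in\R$ let $\B^m$ be the Banach space of matrices with finite norm
$$|X|_m:=\max\{\|J^{-m}X\|,\|XJ^{-m}\|\}.$$
For $m\le0$ it is a Banach algebra. By A1--A3, $P\in C^\infty(\T^n;\B^\delta)$.

\begin{proposition}\label{normal}
Let $\epsilon_0>0$ be arbitrary if $\delta<g$, and small enough, depending only on $A$ and $P$, if $\delta=g$. For $|\epsilon|\le\epsilon_0$ and $\om\in\Pi$ there is a unitary $WG$ conjugating $A+\epsilon P$ to
$$\tilde H=\Lambda+R(\phi),\qquad\Lambda=\diag(\nu_i),$$
where the $\nu_i$ do not depend on $\phi$. Uniformly in $\epsilon$ and $\om$:
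\begin{enumerate}
\item $W$ is $C^\infty$ in norm, and $W^{\pm1}$ are bounded on $D(A)$;
\item $G=\diag(\e^{-\ii h_i(\phi)})$, with $h_i$ real and $\|h_i\|_{C^r}\le C_ri^\delta$;
\item $|\nu_i-\lambda_i|\le Ci^\delta$ and $|\nu_i-\nu_j|\ge\frac c2|i^d-j^d|$;
\item $|\hat R_{ij}(k)|\le C_s|\epsilon|(i+j+|k|)^{-s}$ for all $s$;
\item $\|\tilde H(\phi,\om)-\tilde H(\phi,\om')\|\le C|\om-\om'|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Omega\supset\Pi$ be a closed ball. Put $\cS^m:=C^\infty(\T^n\times\Omega\times[-\epsilon_0,\epsilon_0];\B^m)$ and $m_r:=g-rg/2$. We construct Hamiltonians $H_r=A+M_r+X_r$, with $M_r$ real and diagonal, starting from $M_0=0$ and $X_0=\epsilon P$.

Suppose that $X_r\in\cS^m$ for some $m<m_r$. Write $X_r=F+X'$, where $F$ is the upper left $N\times N$ corner of $X_r$. The operators $J^{-m_r}X_r$, $X_rJ^{-m_r}$ and their derivatives are compact, and depend continuously on a parameter in a compact set. Hence $X'\to0$ in $\cS^{m_r}$ as $N\to\infty$. For large $N$, Lemma \ref{diag} gives a unitary $W_r$ and a real diagonal $\Delta_r$ such that
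$$W_r^*(A+M_r+X')W_r=A+M_r+\Delta_r,\qquad W_r-1\in\cS^{m_r-g},\quad\Delta_r\in\cS^{m_r}.$$
Thus $W_r$ conjugates $H_r$ to $H_{r+1}$, where
$$M_{r+1}=M_r+\Delta_r,\qquad X_{r+1}=W_r^*FW_r+W_r^*(\om\cdot DW_r)\in\cS^{m_r-g}.$$
Since $m_r-g<m_{r+1}$, the step can be repeated. The assumption on $X_r$ can fail only for $r=0$ and $\delta=g$. In that case we take $F=0$ and use the smallness of $\epsilon_0$. In either case we arrange that $|\Delta_0|_g\le c/32$.

Let $r\ge1$. As $N\to\infty$, $W_r-1$ tends to zero in $\cS^{m_r-g}$, while $\Delta_r$ and $X_{r+1}-X_r$ tend to zero in $\cS^{m_r}$. We choose $N$ so that the three corresponding $C^r$ norms are at most $2^{-r}\min(1,c/32)$. This keeps $|M_r|_g\le c/16$, as Lemma \ref{diag} requires.

It follows that $X_r$ converges to some $X\in\bigcap_m\cS^m$, that $M_r$ converges to some $M$, and that $W:=W_0W_1\cdots$ converges in $\cS^0$. For large $r$ the product $W_rW_{r+1}\cdots$ converges in $1+\cS^{-d}$. Together with Lemma \ref{diag} this gives (1), and it allows us to pass to the limit on $D(A)$. So $W$ conjugates $H_0$ to $A+M+X$.

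By the last assertion of Lemma \ref{diag}, $\Delta_0\in\cS^\delta$ and $\Delta_1\in\cS^0$. Hence $M-\Delta_0\in\cS^0$. Since $\Delta_0$ does not depend on $\om$, the operator $\partial_\om M$ is bounded. Since $X$ vanishes at $\epsilon=0$, its derivatives in $(\phi,\om)$ are $O(\epsilon)$ in every $\B^m$.

Now let $\om\in\Pi$. Write $\lambda_i+M_{ii}=\nu_i+\mu_i(\phi)$, where $\mu_i$ has zero average. Then (3) holds. Let $h_i$ be the solution of $\om\cdot\partial_\phi h_i=\mu_i$ with zero average. The Diophantine condition gives (2), and shows that $h_i$ is Lipschitz in $\om\in\Pi$ with constant $O(i^\delta)$. The operator $G$ conjugates $A+M+X$ to $\Lambda+R$, with $R_{ij}=\e^{\ii(h_i-h_j)}X_{ij}$. Each derivative or difference quotient of the exponential costs only a power of $i+j$. This proves (4) and (5).
\end{proof}

We now state the KAM step. Let $\|F\|_h$ be the supremum of the operator norm of an analytic function $F$ on the strip $|{\rm Im}\,\phi|<h$, and put $b:=1/(10(n+\tau))$.

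\begin{lemma}\label{kam}
There is $\eta_*=\eta_*(n,\gamma,\tau)>0$ with the following property. Let $\om\in\Pi$. Let $\Lambda^-$ be a constant Hermitian $N\times N$ matrix, and let $F^-(\phi)$ be an analytic $N\times N$ matrix, Hermitian for real $\phi$. Assume that
$$\|F^-\|_h\le\eta\le\eta_*,\qquad h\le1,\qquad N/h\le\eta^{-b}.$$
Put $h':=h/(8N\log(1/\eta))$. Then an analytic $Z$, unitary for real $\phi$, conjugates $\Lambda^-+F^-$ to $\Lambda^++F^+$, where $\Lambda^+$ is constant and Hermitian, and
$$\|Z^{\pm1}\|_{h'}\le2,\qquad\|F^+\|_{h'}\le\tfrac12\eta^{3/2}.$$
\end{lemma}

\begin{proof}
After a constant unitary conjugation, $\Lambda^-=\diag(a_i)$. Put $L:=4h^{-1}\log(1/\eta)$. Call a triple $(i,j,k)$ with $|k|\le L$ \emph{resonant} if $|\om\cdot k+a_i-a_j|<\eta^{1/4}$. Split $F^-=F^{\rm r}+F^{\rm nr}+F^{\rm t}$ according as the coefficient $\hat F^-_{ij}(k)$ is resonant, is nonresonant with $|k|\le L$, or has $|k|>L$. Solve
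$$\om\cdot DB+[\Lambda^-,B]=-F^{\rm nr}$$
coefficient by coefficient. Resonance is invariant under $(i,j,k)\mapsto(j,i,-k)$, so $B$ is anti-Hermitian for real $\phi$. From $\|\hat F^-(k)\|\le\eta\e^{-h|k|}$ we get
$$\|F^{\rm nr}\|_{h/2}+\eta^{1/4}\|B\|_{h/2}\le CNh^{-n}\eta,\qquad\|F^{\rm t}\|_{h/2}\le Ch^{-n}\eta^2,$$
with $C=C(n)$. In particular $B$ is small. The operator $\e^B$ conjugates $\Lambda^-+F^-$ to
$$\Lambda^-+\e^{-B}F^-\e^B-\int_0^1\e^{-sB}F^{\rm nr}\e^{sB}ds=\Lambda^-+F^{\rm r}+F',$$
where $\|F'\|_{h/2}\le CN^2h^{-2n}\eta^{7/4}\le C\eta^{7/4-1/5}$.

It remains to make $F^{\rm r}$ constant. Join two indices $i\ne j$ if some triple $(i,j,k)$ is resonant. Choose a spanning forest of this graph, a root in each tree, and one resonant triple for each edge of the forest. Define $m_i\in\Z^n$ by $m_i=0$ at the roots and $m_i-m_j=k$ for the chosen triples. Then $|m_i|\le NL$, and $a_i+\om\cdot m_i$ changes by less than $\eta^{1/4}$ along each edge of the forest.

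Let $(i,j,k)$ be any resonant triple. The indices $i$ and $j$ are connected by at most $N-1$ edges of the forest. Hence $l:=k-m_i+m_j$ satisfies $|l|\le NL$ and $|\om\cdot l|<N\eta^{1/4}$. For small $\eta_*$,
$$N\eta^{1/4}(NL)^\tau\le\eta^{1/4-1/10}(4\log(1/\eta))^\tau\le\gamma,$$
so the Diophantine condition forces $l=0$. Thus, with $T:=\diag(\e^{\ii m_j\cdot\phi})$, the matrix $T^{-1}F^{\rm r}T$ is constant. Put
$$Z:=\e^BT,\qquad\Lambda^+:=\diag(a_j+\om\cdot m_j)+T^{-1}F^{\rm r}T,\qquad F^+:=T^{-1}F'T.$$
Since $h'=1/(2NL)$, we have $\|T^{\pm1}\|_{h'}\le\e^{1/2}$. The estimates follow for small $\eta_*$.
\end{proof}

\section{Removing the double resonances}\label{double}

This section serves both Theorem \ref{main} and Theorem \ref{upgrade}, so we work under the following conditions.
\begin{itemize}
\item[H1)] $A$ is as in Theorem \ref{upgrade}, and $\Pi\subset\R^n$ is bounded.
\item[H2)] $H=A+V(\phi,\om)$, with $V$ symmetric. For some $\theta<1$, $VA^{-\theta}$ is smooth in $\phi$ and bounded uniformly in $\om\in\Pi$. Moreover $\|V(\phi,\om)-V(\phi,\om')\|\le C|\om-\om'|$.
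\item[H3)] For each $k$ in an infinite subset of $\Z^n$ we are given nonempty sets $S_k,S'_k\subset\{l\in\Z^n:|l|\le|k|^2\}$ such that
$$(l'-l)\cdot k\ge|k|^{3/2}\qquad(l\in S_k,\ l'\in S'_k).$$
\end{itemize}
For $S=S_k$ or $S=S_k'$ let $K_S:=\one_SK\one_S$, acting in $\ell^2(S;\cH)$. Since $V$ is $A$-bounded with relative bound zero, $K_S$ is self-adjoint on $\ell^2(S;D(A))$, has compact resolvent, and satisfies
\begin{equation}\label{ell}
K_S\ge\tfrac12A-C|k|^2,\qquad\|Vw\|\le C(\|K_Sw\|+|k|^2\|w\|).
\end{equation}

\begin{lemma}\label{wegner}
There is a set $\N\subset\Pi$ of Hausdorff dimension at most $n-1$ with the following property. For each $\om\in\Pi\setminus\N$ and each integer $p\ge2$ there is $\sigma>0$ such that, for all large $|k|$,
$$|E-E'|\ge|k|^{-\sigma}\quad\text{whenever}\quad E\in{\rm Spec}\,K_{S_k},\ E'\in{\rm Spec}\,K_{S'_k},\ E,E'\le|k|^p.$$
\end{lemma}

\begin{proof}
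Let $E_a(\om)$ and $E'_{a'}(\om)$ be the eigenvalues of the two operators in increasing order. By (\ref{ell}) and H1, only indices $a,a'\le|k|^{C_p}$ matter. Fix such a pair and put $f:=E'_{a'}-E_a$. Let $\om,\om'\in\Pi$, with $\om'-\om=tk/|k|+\zeta$ and $t\ge0$. By the min-max principle, H2 and H3, for large $|k|$,
$$f(\om')-f(\om)\ge\min_{l\in S_k,\,l'\in S_k'}(\om'-\om)\cdot(l'-l)-C|\om'-\om|\ge\tfrac12|k|^{1/2}t-3|k|^2|\zeta|.$$
Hence, inside a tube of diameter $r$ parallel to $k$, the set $\{|f|<r\}$ has length at most $|k|^2r$. So for $r\le1$ this set is covered by $C|k|^2r^{1-n}$ balls of radius $r$.

Take $r=|k|^{-\sigma}$. The set $\N_{p,\sigma,k}$ on which the asserted inequality fails is covered by $C|k|^{2C_p+2}r^{1-n}$ balls of radius $r$. Given $s>n-1$, the sum over $k$ of $|k|^{2C_p+2}r^{1-n+s}$ converges if $\sigma$ is large. Then $\limsup_k\N_{p,\sigma,k}$ has zero $s$-dimensional Hausdorff measure. The set $\N:=\bigcup_p\bigcap_\sigma\limsup_k\N_{p,\sigma,k}$ has the required properties.
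\end{proof}

\begin{proposition}\label{loc}
Let $\om\in\Pi\setminus\N$. Let $X_k,X'_k$ be uniformly bounded operators on $\K$ such that, for every $s$,
\begin{equation}\label{slow}
\sup_{|t|\le|k|^s}\Big(\|(1-\one_{S_k})\e^{-\ii tK}X_k\|+\|(1-\one_{S'_k})\e^{-\ii tK}X'_k\|\Big)=O(|k|^{-\infty}).
\end{equation}
Then, for every $p$,
$$\|(X'_k)^*f(K)X_k\|=O(|k|^{-\infty}),$$
uniformly over all Borel functions $f$ with $|f|\le1$ that vanish outside $[-|k|^p,|k|^p]$.
\end{proposition}

\begin{proof}
We may assume that $p\ge2$ is an integer. Take $\sigma$ from Lemma \ref{wegner}, applied with $p+1$. Let $S$ be $S_k$ or $S'_k$, and let $E$, with $|E|\le|k|^p+1$, be at distance at least $\frac12|k|^{-\sigma}$ from ${\rm Spec}\,K_S$. We claim that
\begin{equation}\label{quasi}
\|u\|\le C|k|^{p+\sigma}\big(\|(K-E)u\|+\|(1-\one_S)u\|\big),\qquad u\in D(K).
\end{equation}
Indeed, $w:=(K_S-E)^{-1}\one_Su$ belongs to $D(K)$, and by (\ref{ell}) we have $\|w\|+\|Vw\|\le C|k|^{p+\sigma}\|\one_Su\|$. Since $(K-E)w=\one_Su+(1-\one_S)Vw$,
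$$\|\one_Su\|^2=\la(K-E)u,w\ra-\la(1-\one_S)u,Vw\ra.$$
This gives (\ref{quasi}).

Fix $s\ge1$ and put $r:=|k|^{-s}$. Choose a real $\chi\in C_c^\infty(-1,1)$ with $\sum_{j\in\Z}\chi(x-j)^2=1$. For $|jr|\le|k|^p+1$ put $\chi_j:=\chi(K/r-j)$. Let $I$ be the set of those $j$ for which $jr$ is at distance at least $\frac12|k|^{-\sigma}$ from ${\rm Spec}\,K_{S_k}$, and let $I'$ be the set of the remaining $j$. By Lemma \ref{wegner}, for $j\in I'$ the point $jr$ is at least that far from ${\rm Spec}\,K_{S'_k}$.

Fourier inversion writes $\chi_j$ as an integral of $\e^{-\ii tK}$ against a function of modulus $r|\hat\chi(rt)|$. The times $|t|>|k|^{s+1}$ contribute $O(|k|^{-\infty})$. So (\ref{slow}) gives $\|(1-\one_{S_k})\chi_jX_k\|=O(|k|^{-\infty})$, uniformly in $j$. Also $\|(K-jr)\chi_j\|\le r$. By (\ref{quasi}),
$$\|\chi_jX_k\|\le C|k|^{p+\sigma}r\qquad(j\in I).$$
The operator $F:=\sum_{j\in I}\chi_j^2$ satisfies $F^2\le F$, and $I$ has at most $C|k|^p/r$ elements. Therefore
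$$\|FX_k\|^2\le\sum_{j\in I}\|\chi_jX_k\|^2\le C|k|^{3p+2\sigma-s}.$$
The same bound holds for $\|F'X'_k\|^2$, where $F':=\sum_{j\in I'}\chi_j^2$. Since $f(K)=f(K)F+F'f(K)$ and $s$ is arbitrary, the proof is complete.
\end{proof}

\section{Iteration}\label{iter}

Until the end of the proof of Theorem \ref{main}, $K$ and $\U$ refer to the Hamiltonian $\tilde H=\Lambda+R$ of Proposition \ref{normal}.

\begin{proposition}\label{spread}
Assume that $n=1$, or that $|\epsilon|$ is small enough depending on $A,P,\gamma,\tau$. Then for every $\om\in\Pi$ and every $s$,
$$\sup_{|t|\le L^s}\|\one_{\{|l|>L\}}\e^{-\ii tK}\one_0\|=O(L^{-\infty}).$$
\end{proposition}

\begin{proof}
By (\ref{group}), we have to estimate the Fourier tail of $\U(t,\cdot)$. Let $R^N$ be obtained from $R$ by keeping the coefficients with $\max(i,j,|k|)\le N$. Let $\rho(N)$ be $\e$ times the sum of the moduli of the other coefficients. Then $\rho(N)\le C_r|\epsilon|(1+N)^{-r}$ for all $r$, and
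$$\|R^{N'}-R^N\|_h\le\rho(N)\qquad(N'\ge N,\ h\le1/N').$$
By Duhamel's formula, replacing $R$ by $R^N$ changes $\U(t,\phi)$ by at most $|t|\rho(N)$.

\emph{The case $n=1$.} Take $N=\lceil L^{1/(2d)}\rceil$, so that this error is $O(L^{-\infty})$. On the indices $i>N$ the truncated propagator does not depend on $\phi$. Let $H_N$ and $\U_N$ be the truncated Hamiltonian and propagator on the indices $i\le N$. From $\U_N(t,\phi)=\U_N(t+\phi/\om,0)\,\U_N(\phi/\om,0)^{-1}$ we get
$$\ii\om\partial_\phi\U_N=H_N(\phi+\om t)\,\U_N-\U_NH_N(\phi).$$
By induction, $\|\partial_\phi^r\U_N\|\le C_rN^{dr}\le C'_rL^{r/2}$ for all $r$ and $t$. So the Fourier tail beyond $L$ is $O(L^{-\infty})$.

\emph{The case $n\ge2$.} For $\eta_0\le1/2$ put
$$\eta_m:=\eta_0^{(3/2)^m},\qquad\ell_m:=\log(1/\eta_m).$$
Let $N_m$ be the least positive integer with $\rho(N_m)\le4^{-m-2}\eta_{m+1}$, and put
$$h_0:=1/N_0,\qquad h_{m+1}:=h_m/(8N_{m+1}\ell_m).$$
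For each $\kappa>0$, both $\log N_m$ and $\log(8\ell_m)$ are at most $\kappa\ell_m+C_\kappa$, with $C_\kappa$ independent of $m,\eta_0,\epsilon,\om$. Since $\sum_{r\le m}\ell_r\le3\ell_m$,
\begin{equation}\label{width}
\log(N_m/h_m)\le7\kappa\ell_m+2C_\kappa(m+1).
\end{equation}
Taking $\kappa=b/14$, we can fix $\eta_0\le\eta_*$ so small that $N_m/h_m\le\eta_m^{-b}$ for all $m$. We then take $|\epsilon|$ so small that $\rho(0)\le\eta_0$.

We claim that for each $m$ some $Z_m$ conjugates $\Lambda+R^{N_m}$ to $\Lambda_m+F_m(\phi)$, where $\Lambda_m$ is constant, the matrices $Z_m-1$, $\Lambda_m-\Lambda$ and $F_m$ vanish outside the $N_m\times N_m$ corner, and
$$\|Z_m^{\pm1}\|_{h_m}\le2^m,\qquad\|F_m\|_{h_m}\le\eta_m.$$
For $m=0$ take $Z_0=1$. Given step $m$, apply Lemma \ref{kam} to the corner, and put
$$Z_{m+1}:=Z_mZ,\qquad F_{m+1}:=F^++Z_{m+1}^{-1}(R^{N_{m+1}}-R^{N_m})Z_{m+1}.$$
Then $\|F_{m+1}\|_{h_{m+1}}\le\frac12\eta_{m+1}+4^{m+1}\rho(N_m)\le\eta_{m+1}$. This proves the claim.

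By Duhamel's formula, for real $\phi$,
$$\|\U(t,\phi)-Z_m(\phi+\om t)\e^{-\ii t\Lambda_m}Z_m(\phi)^{-1}\|\le2|t|\eta_m.$$
The approximating function is bounded by $4^m$ on the strip of width $h_m$. Its Fourier tail beyond $L$ is thus at most $C4^mh_m^{-n}\e^{-h_mL/2}$. Given $r$, let $m$ be the first index with $\eta_m\le L^{-s-r}$. Then $\ell_m=O(\log L)$. Since $\kappa$ in (\ref{width}) is arbitrary, $4^m/h_m=L^{o(1)}$. The quantity to be estimated is therefore $O(L^{-r})$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Proposition \ref{normal}, $\tilde H$ satisfies H1 and H2. For $|k|\ge4$ the sets $S_k:=\{|l|\le|k|/4\}$ and $S'_k:=k+S_k$ satisfy H3. Let $\N_\epsilon$ be the set given by Lemma \ref{wegner}, and fix $\om\in\Pi\setminus\N_\epsilon$. By Proposition \ref{spread} and (\ref{cov}), condition (\ref{slow}) holds with $X_k=\one_0$ and $X_k'=\one_k$.

\emph{Step 1: decay of matrix elements.} Put $e_{i,k}:=\e^{\ii k\cdot\phi}e_i\in\K$, and identify $e_j$ with $e_{j,0}$. We show that, uniformly over Borel functions with $|f|\le1$,
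\begin{equation}\label{decay}
|\la e_{i,k},f(K)e_j\ra|\le C_s(i+j+|k|)^{-s}\qquad\text{for all $s$, if }(i,k)\ne(j,0).
\end{equation}
By (\ref{cov}) and passage to the adjoint, we may assume $i\ge j$. Since $R$ is rapid,
\begin{equation}\label{two}
\|(K-\nu_i-\om\cdot k)e_{i,k}\|=O(i^{-\infty}),\qquad\|K^se_j\|\le C_sj^{ds}.
\end{equation}

Suppose first that $|k|\ge i^{g/2}$, and take $p>2d/g$. By the second estimate in (\ref{two}), the part of $f$ outside $[-|k|^p,|k|^p]$ contributes $O(|k|^{-\infty})$. By Proposition \ref{loc}, so does the remaining part.

Suppose now that $|k|<i^{g/2}$. We may assume that $i$ is large. Fix $a>\tau g/2$, and let $I$ be the interval of radius $i^{-a}$ centred at $E:=\nu_i+\om\cdot k$. By the first estimate in (\ref{two}), the part of $f$ outside $I$ contributes $O(i^{-\infty})$. It remains to show that $\|1_I(K)e_j\|=O(i^{-\infty})$. If $j\le i^{1/2}$, this follows from the second estimate in (\ref{two}), because $E\ge c'i^d$. If $j>i^{1/2}$, it follows from the first estimate applied to $e_j$. Indeed, $|E-\nu_j|\ge1$ if $j\ne i$, and $|E-\nu_j|=|\om\cdot k|\ge\gamma i^{-\tau g/2}$ if $j=i$. This proves (\ref{decay}).

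By (\ref{decay}), the orbit of $e_j$ under $\e^{-\ii tK}$ is precompact. By Wiener's theorem, $e_j$ lies in the point subspace of $K$. In view of (\ref{cov}), $K$ has pure point spectrum. Each eigenspace is spanned by the vectors $1_{\{E\}}(K)e_{j,k}$, which are rapid. By (\ref{group}), a rapid eigenvector $u$ with eigenvalue $E$ satisfies
\begin{equation}\label{bloch}
\U(t,\phi)u(\phi)=\e^{-\ii tE}u(\phi+\om t).
\end{equation}

\emph{Step 2: the high modes.} Let $m_j$ be the spectral measure of $e_j$. By (\ref{decay}), uniformly over Borel sets $I$,
$$m_j(I)(1-m_j(I))=\|1_I(K)e_j-m_j(I)e_j\|^2=O(j^{-\infty}).$$
Applying this to half-lines, we see that for large $j$ the measure $m_j$ has an atom $E_j$ of mass $1-O(j^{-\infty})$. By (\ref{two}), $E_j-\nu_j=O(j^{-\infty})$.

Let $Y(\phi)$ be the matrix with columns $1_{\{E_j\}}(K)e_j$, $j>N$. By (\ref{decay}), it differs from the matrix with columns $e_j$, $j>N$, by a rapid matrix, whose norm is small if $N$ is large. Fix such an $N$. With $\mathsf E:=\diag(E_j)_{j>N}$, formula (\ref{bloch}) gives
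\begin{equation}\label{inter}
\U(t,\phi)Y(\phi)=Y(\phi+\om t)\e^{-\ii t\mathsf E}.
\end{equation}
Hence $(Y^*Y)(\phi)=\e^{\ii t\mathsf E}(Y^*Y)(\phi+\om t)\e^{-\ii t\mathsf E}$. So the isometry $Y_1:=Y(Y^*Y)^{-1/2}$ also satisfies (\ref{inter}). Moreover $Y_1-Y$ is rapid. To see this, note that $X:=Y^*Y-1$ is rapid and small, and that $(1+X)^{-1/2}=1-X/2+X\varphi(X)X$ with $\varphi$ analytic in the unit disc.

\emph{Step 3: the low modes.} The projection $Q(\phi):=1-Y_1Y_1^*$ is rapid. It has rank $N$, since it is close to the projection on $e_1,\dots,e_N$. By (\ref{inter}) it commutes with $\e^{-\ii tK}$. Hence each eigenspace of $K$ in $Q\K$ is spanned by rapid vectors. Choose one eigenvalue of $K|_{Q\K}$ in each class modulo $\om\cdot\Z^n$. In each of the chosen eigenspaces take an orthonormal basis of rapid vectors.

Let $u,u'$ be two of these vectors, with eigenvalues $E,E'$. By (\ref{bloch}), the function $w(\phi):=\la u(\phi),u'(\phi)\ra$ satisfies $w(\phi+\om t)=\e^{\ii t(E'-E)}w(\phi)$. Its Fourier series shows that $w=0$ if $E\ne E'$, and that $w$ is constant if $E=E'$. So the chosen vectors are orthonormal at every $\phi$. By (\ref{cov}), their products with the functions $\e^{\ii k\cdot\phi}$ span $Q\K$. Hence there are exactly $N$ of them. Call their eigenvalues $E_1,\dots,E_N$.

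Let $Z(\phi)$ have these $N$ vectors as its first columns, followed by the columns of $Y_1$. Then $Z$ is unitary, $Z-1$ is rapid, and $Z$ conjugates $\tilde H$ to $\diag(E_j)_{j\ge1}$. Put
$$U:=WGZG^*,\qquad\lambda_j^\infty:=E_j,\qquad\mu_j^\infty:=\om\cdot\partial_\phi h_j.$$
Since $GZG^*-1$ is rapid, T1--T3 follow from Proposition \ref{normal}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
The unitary $U_F:=UG$ is strongly continuous in $\phi$, and $U_F^{\pm1}$ are uniformly bounded on $D(A)$. With $A_F:=\diag(\lambda_j^\infty)$, the propagator of $A+\epsilon P(\phi+\om t)$ is $U_F(\phi+\om t)\e^{-\ii tA_F}U_F(\phi)^*$. This gives the assertions on the solutions. By (\ref{group}) it also gives $U_F^*K_FU_F=\om\cdot D+A_F$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
All our examples depend only on $\phi_1$. Then $K_F$ is a direct sum of translates of the Floquet Hamiltonian with the single frequency $\om_1$, so we may construct them for $n=1$.

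(1) Fix $\delta_0\in(d-1,\delta)$. Choose $a,b\in C^\infty(\T;\R)$ such that
$${\rm supp}\,a\subset(0,\pi),\qquad{\rm supp}\,b\subset(1,2),\qquad a^2+b^2=1\ \text{on }[1,2],$$
and $a(1)=1$, $a(2)=-1$. Let $a_i,b_i$ be their convolutions with the Gaussian of variance $1/(\Theta\log(i+1))$, where $\Theta$ will be fixed below. Let $\sigma^i_1,\sigma^i_3$ be the Pauli matrices acting on the plane $\mathcal E_i$ with basis $e_i,e_{i+1}$, extended by zero. Define the tridiagonal matrix
$$P(\phi):=\sum_{i\ge1}i^{\delta_0}\big(a_i(\phi-\pi i)\sigma_3^i+b_i(\phi-\pi i)\sigma_1^i\big).$$
The functions $a_i,b_i$ are entire, and are bounded by $C(i+1)^{\Theta h^2/2}$ for $|{\rm Im}\,\phi|\le h$. So $PA^{-\delta/d}$ is bounded and analytic in that strip if $\Theta h^2/2\le\delta-\delta_0$.

Multiply $a_i$ and $b_i$ by fixed cutoffs, supported in $(0,\pi)$ and $(1,2)$ and equal to $1$ near the supports of $a$ and $b$ respectively. Call the results $\tilde a_i,\tilde b_i$, and let $\tilde P$ be the corresponding matrix. Then $\tilde a_i\to a$ and $\tilde b_i\to b$ in $C^\infty$. By the Gaussian tail bound, we can fix $\Theta$ so large that $\|(P-\tilde P)e_i\|=O(i^{-2})$ for real $\phi$.

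Put $t_i:=\pi i/\om$. For $t_i\le t\le t_{i+1}$, only the terms of $\tilde P(\om t)$ whose index has the parity of $i$ can be nonzero. So $\mathcal E_i$ is invariant under $A+\epsilon\tilde P$. Up to a scalar phase, the equation on $\mathcal E_i$ in the variable $x=\om t-\pi i\in[0,\pi]$ is $\ii\hbar y'=p_i(x)y$, where
$$p_i=(\tilde a_i+\zeta_i)\sigma_3+\tilde b_i\sigma_1,\qquad\hbar=\frac{\om}{\epsilon i^{\delta_0}},\qquad\zeta_i=\frac{\lambda_i-\lambda_{i+1}}{2\epsilon i^{\delta_0}}.$$
For large $i$ we have $|\zeta_i|\le1/4$, and the eigenvalues of $p_i$ on $[1,2]$ differ by at least $1$. The matrix $p_i$ is diagonal outside a compact subset of $(1,2)$. Its upper eigenvector is $e_i$ at $x=1$ and $e_{i+1}$ at $x=2$. By Lemma \ref{adia} and Duhamel's formula, the evolution (\ref{eq}) from $t_i$ to $t_{i+1}$ sends $e_i$ to $e_{i+1}$, up to a phase and an error $O(i^{-2})$. During this time the solution stays within $O(i^{-2})$ of $\mathcal E_i$.

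Let $\U(t)$ be the propagator of (\ref{eq}) from time $0$. The errors are summable, so for suitable phases $z_i$ the vectors $z_i\U(t_i)^{-1}e_i$ converge to a unit vector $v$. The monodromy operator $\mathsf M:=\U(t_2)$ satisfies $\mathsf M^mv-z_{2m}e_{2m}\to0$. Hence, for $r\ne0$,
$$\la v,\mathsf M^rv\ra=\lim_{m\to\infty}\la\mathsf M^mv,\mathsf M^{m+r}v\ra=0.$$
So the spectral measure of $v$ for $\mathsf M$ is Lebesgue measure on the circle. By (\ref{group}), $\e^{-\ii t_2K_F}$ is unitarily equivalent to $1\otimes\mathsf M$. Together with (\ref{cov}), this shows that the absolutely continuous spectrum of $K_F$ is $\R$.

Finally choose $j$ with $\la v,e_j\ra\ne0$. For $t\in[t_i,t_{i+1}]$ the vector $\U(t)v$ is within $o(1)$ of $\mathcal E_i$, and its scalar product with $\psi(t)=\U(t)e_j$ is constant. Thus $\la\psi(t),A\psi(t)\ra\ge\lambda_i(|\la v,e_j\ra|^2-o(1))$, which proves (1).

(2) Take $\delta_0=d-1$, $a_i=a$ and $b_i=b$. Then $|\zeta_i|\le1/4$ for large $|\epsilon|$, and the same argument applies.

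(3) Put $w_j:=je_j-(j+1)e_{j+1}$, and
$$X:=\sum_j\e^{-j^2}\la w_j,\cdot\,\ra w_j,\qquad P(\phi):=\e^{-2\ii A\phi_1}X\e^{2\ii A\phi_1}.$$
Then $P$ is periodic, bounded and analytic. For $\om_1=1/2$ the solution is $\psi(t)=\e^{-\ii tA}\e^{-\ii\epsilon tX}e_1$. The kernel of $X$ is spanned by the vector $(1/j)_{j\ge1}$, which is not in $D(A)$. By the mean ergodic theorem, the time averages of $\e^{-\ii\epsilon tX}e_1$ converge to a nonzero multiple of this vector. So $\|A\psi(t)\|$ is unbounded, and $\N_\epsilon$ must contain $\Pi\cap\{\om_1=1/2\}$.

If $n\ge2$ and $\gamma$ is small, the Diophantine condition for a given $k$ removes from the slice $\{\om\in[0,1]^n:\om_1=1/2\}$ a set of $(n-1)$-dimensional measure $O(\gamma|k|^{-\tau-1})$. The sum over $k$ is $O(\gamma)$, so a set of positive $(n-1)$-dimensional measure remains.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{upgrade}]
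It is enough to treat $\om$ in a compact interval $\Pi\subset(0,\infty)$. For rational $\kappa\in(0,1/2)$ and large negative $k$, the sets of integers
$$S_k:=[-|k|^{1-\kappa},|k|^{1-\kappa}],\qquad S'_k:=[-|k|^2,-2|k|^{1-\kappa}]$$
satisfy H3. Let $\N$ be the union over $\kappa$ of the sets given by Lemma \ref{wegner}. Let $\om\notin\N$ satisfy (\ref{growth}), and let $\chi\in C_c^\infty(\R)$ be real. Write $\la D\ra:=(1+D^2)^{1/2}$.

By Lemma \ref{weights}(1), (2), inserting a second cutoff equal to $1$ on the support of $\chi$,
$$\|\la D\ra^s\e^{-\ii tK}\chi(K)\la D\ra^{-s}\|\le C_s(1+|t|)$$
for all integers $s\ge0$. Taking adjoints gives the same for $s<0$. This estimate and Lemma \ref{weights}(3) give (\ref{slow}) for
$$X_k:=\chi(K)\one_{\{|l|\le|k|^{1-2\kappa}\}},\qquad X'_k:=\chi(K)\one_k.$$
Since $\chi$ is arbitrary, Proposition \ref{loc} yields
$$\sup_{t\in\R}\|\one_k\e^{-\ii tK}\chi(K)\one_{\{|l|\le|k|^{1-2\kappa}\}}\|=O(|k|^{-\infty})$$
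as $k\to-\infty$. As $k\to+\infty$ the same holds by Lemma \ref{weights}(3). Hence, for each integer $s\ge0$,
$$\|\one_k\e^{-\ii tK}\chi(K)w\|\le C(1+|k|)^{-(1-2\kappa)(s+1)}\|\la D\ra^{s+1}w\|.$$
Choose $\kappa$ with $(1-2\kappa)(s+1)>s+1/2$ and sum the squares over $k$. We find that $\la D\ra^s\e^{-\ii tK}\chi(K)\la D\ra^{-s-1}$ is bounded uniformly in $t$. By Lemma \ref{weights}(2) and (\ref{cov}),
\begin{equation}\label{unif}
\sup_{t\in\R,\ l\in\Z}\|A^s\e^{-\ii tK}\chi(K+\om l)A^{-s-1}\|<\infty.
\end{equation}

To remove the cutoff, choose $\chi$ with $\sum_l\chi(E+\om l)^2=1$. Let $T:=2\pi/\om$, let $0\ne h\in C_c^\infty(0,T)$, and let $\psi$ be a solution with $\psi(0)\in\cH^{s+1}$. Define $w\in\K$ by $w(\om t):=h(t)\psi(t)$ for $0\le t\le T$. Then $(K^2w)(\om t)=-h''(t)\psi(t)$. The function $\chi(E+\om l)/(1+E^2)$ has support of bounded length, and it is $O((1+l^2)^{-1})$ together with all its derivatives. So Lemma \ref{weights}(1) gives
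$$\|A^{s+1}\chi(K+\om l)w\|\le C(1+l^2)^{-1}\|\psi(0)\|_{\cH^{s+1}}.$$
Summing over $l$ and using (\ref{unif}), we get $\sup_t\|A^s\e^{-\ii tK}w\|\le C\|\psi(0)\|_{\cH^{s+1}}$.

For $m\in\Z$ we have $(\e^{-\ii mTK}w)(\om t)=h(t)\psi(t+mT)$. Using (\ref{growth}) on time intervals of length $T$, we obtain (\ref{bounded}) for integer $s$ and $s'=s+1$. Interpolating this estimate, for large $s$, with the conservation of the $\cH$ norm gives (\ref{bounded}) in general. In particular, the orbits of a dense set of vectors under the monodromy operator are precompact. So that operator has pure point spectrum, and hence so does $K$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{schr}]
(1) The eigenvalues of $A=-d^2/dx^2+|x|^\alpha$ are simple and positive. They obey the Bohr--Sommerfeld formula $\lambda_i^{1/d}=c_\alpha(i-\frac12)+o(1)$, with $c_\alpha>0$ \cite[Chapter VII]{Ti}. This gives A1. As quadratic forms, $(1+|x|)^\alpha\le CA$. Since $2\beta\le\alpha$, operator monotonicity gives $(1+|x|)^{2\beta}\le CA^{2\beta/\alpha}$. So A3 holds with $\delta=d\beta/\alpha$, and $\delta\le d-1$ is equivalent to $\beta\le(\alpha-2)/2$.

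(2), (3) Take $A=-d^2/dx^2+x^{2q}$ and $\theta=1-1/(2q)$ in the first case, and $A=1-\Delta$ and $\theta=0$ in the second. The eigenvalue count follows from Weyl's law. The mapping properties of the perturbation are standard; see \cite[Section 2]{BGMR} for the first case. For these Hamiltonians it is known that, if the coefficients are bounded together with all their derivatives, then for all $s,\kappa>0$
$$\|\psi(t)\|_{\cH^s}\le C_{s,\kappa}(1+|t-t'|)^\kappa\|\psi(t')\|_{\cH^s}.$$
This is proved in \cite[Section 2.3]{BGMR} for anharmonic oscillators and Zoll manifolds, and in \cite{Bo} for tori. Thus (\ref{growth}) holds for every $\om$, and Theorem \ref{upgrade} applies.
\end{proof}

\section{Technical Lemmas}\label{tech}

\begin{lemma}\label{diag}
Assume A1 and let $m\le g$. There is $\rho_m>0$ with the following property. If $M$ is real and diagonal with $|M|_g<c/8$, and $X$ is Hermitian with $|X|_m<\rho_m$, then there are a unitary $W$ and a real diagonal $\Delta$ such that
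$$W^*(A+M+X)W=A+M+\Delta.$$
The operators $W^{\pm1}$ are uniformly bounded on $D(A)$. The map $(M,X)\mapsto(W-1,\Delta)\in\B^{m-g}\times\B^m$ is $C^\infty$ and vanishes for $X=0$. Moreover $\Delta$ is the diagonal part of $X(1+Y)$, where $Y$ is a bounded operator depending smoothly on $(M,X)$.
\end{lemma}

\begin{proof}
We use the following standard fact, a version of which also appears in \cite{BG}. If all rows and columns of $F$ have $\ell^2$ norm at most $1$, then any off-diagonal matrix with entries bounded by $|F_{ij}|/|i-j|$ has norm at most $2$. Indeed, by the Schwarz inequality its rows and columns have $\ell^1$ norm at most $\pi/\sqrt3$, and Schur's test applies.

Let $\mathcal F$ be the Banach space of matrices $F$ such that the rows and columns of $(\max(i,j)^{-m}F_{ij})$ are bounded in $\ell^2$. It contains $\B^m$. If $m\ge0$, it contains every $F$ for which one of $J^{-m}F$ and $FJ^{-m}$ is bounded. If $m<0$, $\B^m$ is an algebra containing $\B^{m-g}$. In both cases, the products $XY$ and $YX$ are bounded bilinear maps of $(X,Y)\in\B^m\times\B^{m-g}$ into $\mathcal F$. Taking the diagonal part maps $\mathcal F$ boundedly into $\B^m$.

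Put $(\Gamma F)_{ij}:=F_{ij}/(\lambda_i-\lambda_j)$ for $i\ne j$, and $(\Gamma F)_{ii}:=0$. By A1,
$$|\lambda_i-\lambda_j|\ge c|i-j|\max(i,j)^g.$$
The fact above then shows that $\Gamma:\mathcal F\to\B^{m-g}$ is bounded. It also shows that $Y\mapsto\Gamma[M,Y]$ has norm at most $4|M|_g/c\le1/2$ on $\B^{m-g}$.

For off-diagonal $Y$ and diagonal $\Delta$, the matrix identity
$$(A+M+X)(1+Y)=(1+Y)(A+M+\Delta)$$
is equivalent to
$$\Delta=\diag(X+XY),\qquad Y=\Gamma(Y\Delta-[M,Y]-X-XY).$$
For small $\rho_m$ the contraction principle gives a solution $Y\in\B^{m-g}$, smooth in $(M,X)$, with $|Y|_{m-g}+|\Delta|_m\le C|X|_m$.

The operator $A+M+X$ is self-adjoint on $D(A)$, and the finite sequences form a core. So the columns of $1+Y$ are eigenvectors, and the eigenvalues $\lambda_j+M_{jj}+\Delta_{jj}$ are real. For small $\rho_m$ these eigenvalues are distinct and $1+Y$ is invertible. Hence $(1+Y)^*(1+Y)$ is diagonal, and
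$$W:=(1+Y)\big((1+Y)^*(1+Y)\big)^{-1/2}$$
is the required unitary. It depends smoothly on $Y$ because $\B^{m-g}$ is a Banach algebra. Finally, the graph norms of $A$, $A+M+X$ and $A+M+\Delta$ are uniformly equivalent, so $W^{\pm1}$ are uniformly bounded on $D(A)$.
\end{proof}

\begin{lemma}\label{weights}
In the setting of Theorem \ref{upgrade}, let $\om>0$ satisfy (\ref{growth}). For $\chi\in C_c^\infty(\R)$ and integers $s\ge0$:
\begin{enumerate}
\item $\|A^s\e^{-\ii tK}A^{-s}\|\le C_s(1+|t|)$ and $\|A^s\chi(K)A^{-s}\|\le C_s\int(1+|t|)|\hat\chi(t)|\,dt$;
\item $\la D\ra^s\chi(K)A^{-s}$ and $A^s\chi(K)\la D\ra^{-s}$ are bounded;
\item $\|\chi(K)\one_{\{l\ge L\}}\|=O(L^{-\infty})$ as $L\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (\ref{growth}), (\ref{group}) and Fourier inversion.

For (2), put $\K^{a,r}:=H^a(\T;\cH^r)$ and $\chi_1(E):=E\chi(E)$. In the sense of distributions,
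$$\om D\chi(K)w=\chi_1(K)w-(A+V)\chi(K)w.$$
Starting from (1), induction on $a$ shows that every $\chi(K)$ maps $\K^{0,s}$ boundedly into $\K^{a,s-a}$ for $a=0,\dots,s$. This is the first assertion.

Next, for $w\in\K^{a,r}$ with $a\ge1$ we have $A^{-1}w\in D(K)$, and
$$\chi(K)w=\chi_1(K)A^{-1}w-\chi(K)\om DA^{-1}w-\chi(K)VA^{-1}w.$$
The vectors to which the cutoffs are applied on the right lie in $\K^{a-1,r+1}$ or in $\K^{a,r+1-\theta}$. Start with $(a,r)=(s,0)$, and apply the identity again to every term with $r<s$. This is allowed, because $a+r\ge s$ is preserved and $a$ is an integer. After finitely many steps all the vectors lie in $\K^{0,s}$. Then (1) gives the second assertion.

For (3), put $\mathsf G:=(\om D+A)^{-1}\one_{\{l\ge L\}}$. Then
$$\chi(K)\one_{\{l\ge L\}}=\chi_1(K)\mathsf G-\chi(K)V\mathsf G,\qquad\|\mathsf G\|+\|A^\theta\mathsf G\|\le CL^{\theta-1}.$$
Since $VA^{-\theta}$ is smooth, $\|\one_{\{l<L/2\}}VA^{-\theta}\one_{\{l\ge L\}}\|=O(L^{-\infty})$. So if the norm in (3) is $O(L^{-r})$ for every $\chi$, then it is $O(L^{-r-1+\theta})$ for every $\chi$. Iterating from $r=0$ proves (3).
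\end{proof}

The last lemma is the classical adiabatic theorem to all orders, in the case that we need.

\begin{lemma}\label{adia}
Let $p(x)$, $x\in[1,2]$, range over a family of real symmetric $2\times2$ matrix functions that is bounded in $C^\infty$. Assume that the eigenvalues of $p(x)$ differ by at least $1$, and that $p$ is diagonal near both endpoints. Let $\ii\hbar y'=py$, and let $y(1)$ be a unit eigenvector for the upper eigenvalue of $p(1)$. Then for every $r$, as $\hbar\to0$, $y(2)$ is within $O(|\hbar|^r)$ of a unit eigenvector for the upper eigenvalue of $p(2)$, uniformly over the family.
\end{lemma}

\begin{proof}
Diagonalize $p$ by a smooth rotation, which is constant near the endpoints. The new Hamiltonian is a diagonal matrix plus a remainder that is $O(\hbar)$ in $C^\infty$ and vanishes near the endpoints.

Suppose that such a remainder is $O(\hbar^j)$. For small $\hbar$ the Hamiltonian is diagonalized by a unitary $w=1+O(\hbar^j)$ that equals $1$ near the endpoints. The new remainder $-\ii\hbar w^*w'$ is $O(\hbar^{j+1})$ and again vanishes near the endpoints. We stop when the remainder is $O(\hbar^{r+1})$. By Duhamel's formula, dropping it changes the solution by $O(|\hbar|^r)$, and the diagonal evolution changes only phases.
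\end{proof}

\end{document}
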